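\documentclass[prl,amssymb,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Px}{\mathbf{P}}
\newcommand{\Pd}{\mathbb{P}}

\begin{document}

\title{Roughness of a creeping elastic interface in a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the geometry of an elastic string ($D=1$) or wall ($D=2$)
that creeps through a random-bond potential made of defects of random
size and strength. Starting from the Langevin equation, and with no
scaling assumption, we prove that for every force between zero and the
depinning threshold the width at scale $r$ is at least of order
$r^{(4-D)/3}$. The bound holds in the thermodynamic limit, from a length
independent of the temperature $T$ up to a length of order
$[T\ln(1/T)]^{-1/D}$. For the string it gives $\zeta\ge1$, against
$\zeta_{eq}=2/3$. It also implies that the mean square slope of the
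string, which is bounded in equilibrium, diverges at least as $\ln(1/T)$
on cooling.
\end{abstract}

\maketitle

A domain wall in a disordered magnet or ferroelectric is trapped by
impurities as long as the driving force $F$ stays below a threshold
$F_c$. Thermal noise restores a slow motion, known as creep
\cite{review}. Its classical theory \cite{creep} treats the wall as
almost equilibrated and predicts a velocity
\begin{equation}\label{creep}
\ln V\sim-F^{-\mu},\qquad
\mu=\frac{D-2+2\zeta_{eq}}{2-\zeta_{eq}} .
\end{equation}
Here $D$ is the dimension of the wall and $\zeta_{eq}$ its static
roughness exponent. For a string $\zeta_{eq}=2/3$ and $\mu=1/4$, as
observed in thin films \cite{lemerle}.

The shape of the moving wall is harder to account for. In Langevin
simulations of a string, Kolton, Rosso and Giamarchi \cite{krg} found
that the roughness exponent rises on cooling, to $\zeta\approx0.89$ in
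their example. They concluded that the string is out of equilibrium, and
asked whether the avalanches predicted by the functional renormalization
group \cite{chauve} are responsible. Later numerical work
\cite{krgk,ferrero,purrello} and experiments \cite{grassi} support this.
In the present picture, the depinning exponent $\zeta_{dep}\approx1.25$
holds between an activation length and an avalanche length that diverges
as $T\to0$. Scaling arguments bound the second length below by
$T^{-1/D}$ \cite{tahaei} and predict that it grows as $T^{-\nu_{dep}}$
\cite{degeus}. Simulations with prescribed activation rates agree with
this prediction \cite{degeus,russo}.

This picture rests on simulations, expansions near $D=4$ and scaling
hypotheses. At $F=F_c$ and $T=0$, such hypotheses turn the Harris
criterion \cite{harris} into $\zeta_{dep}\ge(4-D)/3$ \cite{nf}. No such
inequality holds in random-bond equilibrium, where the ground state
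exponent is at most $(4-D)/4$ \cite{dehp}. Pinning at $T=0$ has been
proved for related models \cite{dds}. To our knowledge, however, no
bound showing that creep is rougher than equilibrium has been proved
from the equation of motion.

In this work we prove $\zeta\ge(4-D)/3$ for $D=1,2$ and every
$0<F<F_c$, at small positive temperature, on a range of lengths that
diverges as $T\to0$. The argument has two new ingredients. A dilation of
the potential, too weak to be detected locally, raises both the pinning
forces and the lifetimes of metastable states. An exact resampling of
the heights then shows that a slowly moving interface can be flat only
where it sits in a long-lived state.

The interface is described by real heights $u_j$ on the periodic lattice
$\mathbb{Z}_L^D$, with $L$ a power of two. It starts from $u=0$ and
obeys
\begin{equation}\label{eom}
\partial_tu_j=\Delta u_j-U_j'(u_j)+F+\eta_j ,
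\end{equation}
where $\Delta$ is the lattice Laplacian and $\eta$ is Gaussian with
$\langle\eta_i(t)\eta_j(t')\rangle=2T\delta_{ij}\delta(t-t')$. We set
$\beta=1/T$. The energy is
\[
H_F=\tfrac12\sum_{\langle ij\rangle}(u_i-u_j)^2
+\sum_j[U_j(u_j)-Fu_j].
\]

The potentials $U_j$ are independent copies of the following one. Place
defects of position $x$, half-width $\sigma>0$ and amplitude $a$
according to a Poisson process of intensity
$g(\sigma,a)\,dx\,d\sigma\,da$. We assume that $\sqrt g$ is Lipschitz,
nonzero and compactly supported in $(0,\infty)\times\mathbb{R}$. Discard
every defect whose interval $[x-\sigma,x+\sigma]$ meets that of another,
and sum over the rest,
\begin{equation}\label{pot}
U(u)=\sum a\,\omega\big((u-x)/\sigma\big).
\end{equation}
The shape $\omega$ is any nonzero smooth function supported in $(-1,1)$.
This is a stationary random-bond potential. Its restrictions to sets at
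least a distance $R$ apart are independent, and $|U|,|U'|,|U''|\le K$,
for constants $R$ and $K$. As usual, $F_c$ is the supremum of the forces
for which there is almost surely a blocking configuration $y\ge0$ on
$\mathbb{Z}^D$,
\begin{equation}\label{block}
\Delta y_j-U_j'(y_j)+F\le0\quad\text{for all }j .
\end{equation}
We check below that $F_c>0$ always in $D=1$, and for strong enough
disorder in $D=2$.

We measure the roughness by the distance to the best plane (affine
function) $p$,
\begin{equation}
w_r=\min_p\max_{j\in\{0,\dots,r\}^D}|u_j-p_j| ,
\end{equation}
so that a uniform tilt does not contribute. The overline and $\Pd$ refer
to the disorder. The symbols $\Ex$ and $\Px$ refer jointly to the
disorder, the noise and an observation time $s$ uniform in $[t/2,t]$.
The positive constants $c,C$ depend only on $D$, $F$ and the law of $U$,
and may change from line to line.

Our main result is the following. \emph{Let $D\in\{1,2\}$, $0<F<F_c$ and
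$\zeta_*=(4-D)/3$. There are $c,C$ such that, if $T\le c$,}
\begin{gather}
e^{C/T}\le t\le e^{TL^D},\label{times}\\
C\le r\le r_T\equiv\Big[\frac{c}{T\ln(1/T)}\Big]^{1/D},\label{window}
\end{gather}
\emph{then}
\begin{gather}
\Ex\,w_r\ge c\,r^{\zeta_*},\label{mean}\\
\Px(w_r\le x)\le C\,x\,r^{-\zeta_*}\ln r\qquad(x\ge1).\label{tail}
\end{gather}
\emph{For the string, under (\ref{times}), the correlation function
$B(r)=\Ex(u_r-u_0)^2$ satisfies}
\begin{equation}\label{slope}
B(r)\ge c\,r^2\ln(1/T),\qquad 1\le r\le T^{-1/4}.
\end{equation}
Condition (\ref{times}) is met by taking first $L\to\infty$ and then
$t\to\infty$, so the bounds apply to the long-time motion of the
infinite interface. Equation (\ref{tail}) shows that they are not due to
rare events. In the derivation $\beta$ is always taken large.

We begin with the dilation $U^\lambda(u)=\lambda^2U(u/\lambda)$. Let an
event $\mathcal A$ depend on $n$ potentials restricted to $[0,h]$, with
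$h\ge1$, and let $1\le\lambda\le1+C(nh)^{-1/2}$. For each $\alpha_0>0$
there is an $\alpha>0$, independent of $\mathcal A,n,h$, such that for
large $nh$
\begin{equation}\label{contig}
\Pd(U^\lambda\in\mathcal A)\le\alpha\ \Longrightarrow\
\Pd(U\in\mathcal A)\le\alpha_0 .
\end{equation}
Indeed, $U^\lambda$ is given by (\ref{pot}) with intensity
$g_\lambda=\lambda^{-4}g(\sigma/\lambda,a/\lambda^2)$, and
$(\sqrt g-\sqrt{g_\lambda})^2\le C/(nh)$. Only defects in a total length
$Cnh$ matter. The function $\tilde g=\min(g,4g_\lambda)$ differs from
$g$ only where $0<g\le C/(nh)$, a set of vanishing measure. The
processes of intensities $g$ and $\tilde g$ can therefore be made to
coincide with probability $1-o(1)$. The likelihood ratio of $\tilde g$
to $g_\lambda$ has second moment at most
$\exp[Cnh\int(\tilde g-g_\lambda)^2/g_\lambda]$. This is bounded, since
the integrand is at most $9(\sqrt g-\sqrt{g_\lambda})^2$. The
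Cauchy--Schwarz inequality gives
$\Pd(U\in\mathcal A)\le C\sqrt\alpha+o(1)$, which proves (\ref{contig}).

Next we define the escape rate of a flat metastable state. A \emph{cell}
is the set $|j|_\infty\le\ell$, with $2\le\ell\le L/4$ a power of two.
It has $n=(2\ell-1)^D$ interior sites. Choose a \emph{floor}
$y_j\in[0,h/2]$ on the cell, fix $v_j=y_j$ on its boundary, and let the
interior heights range over $v_j\ge y_j$. With $H_f$ the energy of the
cell at force $f$, put
\begin{equation}\label{rate}
\Lambda_{\ell,h}(f,\beta)=\inf_y\,\inf_\psi
\frac{\int|\nabla\psi|^2e^{-\beta H_f}dv}{\int\psi^2e^{-\beta H_f}dv}.
\end{equation}
The test functions $\psi$ are Lipschitz and vanish when
$\max_jv_j\ge h$. We write $\Lambda[p]$ for the same quantity in the
shifted potentials $U_j(\cdot+p_j)$. For any deterministic profile $p$
it has the law of $\Lambda$. This is the statistical tilt symmetry.

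For a given floor, $T$ times the inner infimum is the principal
eigenvalue of the Langevin dynamics reflected on the floor and absorbed
at height $h$. Started from its quasi-stationary distribution, that
process $\tilde v$ has an exponential lifetime with this rate. Let $v$
be an unreflected solution with the same noise and nonpositive initial
and boundary values. The reflection only pushes upward, so Gronwall's
lemma for $\sum_j(v_j-\tilde v_j)_+$ gives $v\le\tilde v$. Hence the
probability that $v$ reaches height $h$ within a time $\tau$, before any
boundary value becomes positive, obeys
\begin{equation}\label{escape}
P_{\rm esc}(\tau)\le\Lambda\tau .
\end{equation}

We now show that abundant long-lived states slow down the whole
interface. Let $X(t)=\overline{\langle u_0(t)_+\rangle}$,
$\alpha_0=324^{-32}$ and $h\ge R$. We claim that
\begin{equation}\label{speed}
\begin{gathered}
\Pd\big[\Lambda_{\ell,h}(F+6Dh/\ell^2,\beta)>\gamma\big]\le\alpha_0\\
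\Longrightarrow\quad X(t)\le Ch(1+\gamma t).
\end{gathered}
\end{equation}
The proof is a time-dependent version of the Lipschitz percolation
construction of Refs.~\cite{dds,lip}.

Center a cell at each point $\ell x$, $x\in\mathbb{Z}_{L/\ell}^D$. Let
$\phi_j=3h|j|^2/\ell^2$, so that $\Delta\phi=6Dh/\ell^2$. For integer
$k\ge0$, let $t_{x,k}$ be the first time at which
$u_{\ell x+j}-\phi_j=kh$ for some interior $j$. The field
$v_j=u_{\ell x+j}-\phi_j-kh$ obeys the Langevin equation with the force
appearing in (\ref{speed}). Call $(x,k)$ \emph{good} if its rate
$\Lambda[\phi+kh]$ is at most $\gamma$. Among pairs $(x,k)$ with given
parities of all coordinates, these events are independent. There are at
most eight such classes.

Call the passage from $t_{x,k}$ to $t_{x,k+1}$ \emph{assisted} if
$t_{x',k+2}\le t_{x,k+1}$ for some $x'$ with $|x'-x|_\infty=1$. A
boundary site of the cell $x$ has $\phi\ge3h$. It lies within $\ell/2$
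of one of the centers $\ell x'$, whose own paraboloid is at most $3h/4$
there. The boundary values of $v$ thus stay negative during an
unassisted passage, and (\ref{escape}) applies.

Suppose that $t_{0,N}\le N\tau/2$, with $\tau=\alpha_0/\gamma$. Trace a
path backward from $(0,N)$. From $(x,k+1)$ go to an assisting
$(x',k+2)$ if there is one, and otherwise go down to $(x,k)$. Time never
increases along the path, and it decreases at each down step, so the
path is self-avoiding. Only finitely many pairs are reached before
$t_{0,N}$, so the path ends at level zero. If it has $d\ge N$ down
steps, it has at most $2d$ steps, and there are at most $81^d$ such
paths.

The down steps occupy disjoint time intervals, so at least $d/2$ of them
last no longer than $\tau$. Hence at least $d/4$ down steps are not
good, or at least $d/4$ are good and short. For a given path and subset
of steps, the first alternative has probability at most
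$\alpha_0^{d/32}$. The second has probability at most $\alpha_0^{d/4}$,
by (\ref{escape}) and the strong Markov property applied in
chronological order. The total probability is at most
\[
\sum_{d\ge N}81^d\,2^d\,2\alpha_0^{d/32}=4\cdot2^{-N}.
\]
This bounds the probability of $u_0(t)\ge Nh$ for all $N\ge2t/\tau$, and
(\ref{speed}) follows.

A first consequence is that the motion is activated throughout $F<F_c$.
There is a $b>0$ with
\begin{equation}\label{arrh}
X(t)\le C(1+te^{-2b\beta}).
\end{equation}
To see this, take $F<F_1<F_c$ and let $y$ be the pointwise infimum of
the blocking configurations at force $F_1$. It is itself blocking, and
it is stationary and ergodic. At each site either $y_j=0$ or equality
holds in (\ref{block}), since otherwise $y_j$ could be lowered. Thus
$|\Delta y|\le C$, and Harnack's inequality gives
$y_j\le C(y_i+|i-j|^2)$. By the ergodic theorem, every site of a large
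cell is within $o(\ell)$ of a site where $y$ is below a fixed constant.
Therefore $\max y=o(\ell^2)$ on the cell.

Put $\kappa=(F_1-F)/3$ and $h=\kappa\ell^2/(6D)$. Fix $\ell$ so large
that $y$ is an admissible floor with probability at least $1-\alpha_0$.
At force $f=F+\kappa$ we have $\partial_jH_f(y)\ge2\kappa$. Hence
$\partial_jH_f\ge\kappa$ wherever $\sum_j(v_j-y_j)\le2\kappa'$, with
$\kappa'=\kappa/(2K+8)$. Take a test function that falls from one to
zero as this sum goes from $\kappa'$ to $2\kappa'$. It gives
$\Lambda\le C\beta^ne^{-\beta\kappa\kappa'}$, and (\ref{speed}) yields
(\ref{arrh}).

From now on we work on the scales
\begin{equation}\label{scales}
h=\ell^{\zeta_*},\quad \ell\ge\ell_0,\quad n\le\beta,\quad
F/2\le f\le F,
\end{equation}
where $\ell_0$ is a large constant. On these scales the force bounds the
barriers. There is a constant $E\ge b$ such that, in every sample,
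\begin{equation}\label{lower}
\Lambda_{\ell,h}(f,\beta)\ge e^{-\beta E}.
\end{equation}
Consider the bumps $e^i_j=(M-|j-i|_\infty)_+$, with
$|i|_\infty\le\ell-M$, and let $\bar v_i=\sum_je^i_jv_j$. For
$0\le\theta\le1$,
\[
H_f(v+\theta e^i)-H_f(v)\le
C_0M^D-\theta\,(\Delta\bar v_i+fM^{D+1}),
\]
with $C_0$ independent of $M$. Fix the integer $M$ so that
$FM^{D+1}/2\ge C_0M^D+2$. If $0\le v\le h$, then $\Delta\bar v_i\ge-1$
for some $i$. Otherwise the minimum principle would give
$\bar v_0\ge(\ell-M)^2/(2D)$, whereas $\bar v_0\le Ch$. Adding this bump
lowers the energy by at least one, across a barrier of at most
$E_0=C_0M^D+1$. Write $\psi(v)$ as $\psi(v+e^i)$ minus the integral of
its derivative along the move, and sum over the possible $i$. In the
norm of $L^2(e^{-\beta H_f}dv)$ we get
\[
\|\psi\|\le ne^{-\beta/2}\|\psi\|+Cne^{\beta E_0/2}\|\nabla\psi\|.
\]
This proves (\ref{lower}) for any $E\ge E_0+1$.

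We also need the effect of a small change of temperature. If
$\Lambda=\Lambda_{\ell,h}(f,\beta)<1$ and $0<\epsilon\le1$, then
\begin{equation}\label{cool}
\Lambda_{\ell,h}\big(f,(1+\epsilon)\beta\big)\le
512\,\Lambda\,(\beta^{18n}\Lambda)^\epsilon .
\end{equation}
It is essential that the entropic factor $\beta^{18n}$ appears only to
the power $\epsilon$.

To prove (\ref{cool}), take a floor and a function $\psi\ge0$ with
quotient $Q<1$ in (\ref{rate}), and write $d\pi=e^{-\beta H_f}dv$.
Following Maz'ya \cite{mazya}, consider the truncations
$\psi^{(k)}=\min[(2^{-k}\psi-1)_+,1]$, $k\in\mathbb{Z}$. They satisfy
\begin{gather*}
\textstyle\sum_k4^k\|\nabla\psi^{(k)}\|^2=\|\nabla\psi\|^2,\\
\textstyle\sum_k4^k\pi(\psi^{(k)}=1)\ge\|\psi\|^2/16 .
\end{gather*}
Replacing $\psi$ by one of them and adding a constant to $H_f$, we may
assume that $\pi(\psi=1)=1$ and $\|\nabla\psi\|^2\le16Q$.

On $[0,h+1]^n$ we have $|\partial_jH_f|\le C\beta$. The weight
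$e^{-\beta H_f}$ therefore varies by less than a factor two on any cube
of side $\beta^{-4}$. Let $\psi_1(v)$ be the average of $\psi$ over
$v+[0,\beta^{-4}]^n$. It is again admissible, and Jensen's inequality
gives
\begin{gather*}
\|\nabla\psi_1\|^2\le32Q,\qquad
|\nabla\psi_1|^2e^{-\beta H_f}\le32\beta^{4n}Q,\\
\|\psi_1-\psi\|^2\le32n\beta^{-8}Q .
\end{gather*}
The last bound implies $\pi(\psi_1\ge3/4)\ge1/2$.

Cover $\prod_j[y_j,h]$ by at most $\beta^{6n}$ cubes of side
$\beta^{-4}$. Call a cube heavy if the weight exceeds $\beta^{17n}Q$
somewhere in it. On a heavy cube $|\nabla\psi_1|\le8\beta^{-13n/2}$. The
values taken by $\psi_1$ on all heavy cubes thus form a set $\mathcal V$
of length at most $1/4$. Let $\psi_2$ be the length of
$[0,\psi_1]\setminus\mathcal V$. Its gradient vanishes on heavy cubes
and is at most $|\nabla\psi_1|$ elsewhere. Moreover $\psi_2\ge1/2$ where
$\psi_1\ge3/4$, a set of volume at most $\beta^n$. At inverse
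temperature $(1+\epsilon)\beta$, the numerator of (\ref{rate}) for
$\psi_2$ is at most $32Q(\beta^{17n}Q)^\epsilon$. By H\"older's
inequality the denominator is at least $\beta^{-n\epsilon}/16$. Letting
$Q\to\Lambda$ gives (\ref{cool}).

We turn to the moving interface, which we control through its
dissipation, as in the entropy method \cite{gpv}. Let $\rho_s$ be the
density of $u(s)$ in a given sample. It is smooth and positive. Define
\[
I=\Ex\,(\partial_0\ln\rho_s+\beta\,\partial_0H_F)^2 ,
\]
where $\partial_0=\partial/\partial u_0$. Since $H_F$ has bounded
Hessian, the free energy $\mathcal F(s)=\int\rho_s(H_F+T\ln\rho_s)$
decreases at the rate
$T^2\int\rho_s|\nabla\ln\rho_s+\beta\nabla H_F|^2$ \cite{ags}.

By Girsanov's formula, the relative entropy of $\rho_1$ with respect to
the Gaussian solution without disorder is at most $\beta K^2L^D/4$. That
Gaussian density is at most $(C\beta)^{L^D/2}$. Also
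$\langle u_j(s)^2\rangle\le Cs^2$ for $s\ge1$, which bounds both the
energy at time one and the entropy at time $t$. Hence
$\mathcal F(1)\le CL^D$ and
$\mathcal F(t)\ge-F\sum_j\langle u_j(t)\rangle-CL^D\ln t$. Translation
invariance of the disorder average then gives
\begin{equation}\label{diss}
I\le C\beta^2\,[X(t)+\ln t]/t .
\end{equation}

The same quantity controls the curvature. Put $z=\partial_0H_F$, so that
$\partial_0z\le K_1\equiv K+4$. For any nondecreasing Lipschitz $G$,
completing the square and integrating by parts gives
\[
I\ge\Ex\,[2\beta zG(z)-2K_1G'(z)-G(z)^2].
\]
First take $G=\beta z$, and use (\ref{diss}) with $X(t)\le Ct$. Then
take $G=\min[1,e^{\beta(z-z_0)}]$ with $z_0=K_1+E+2$. For this choice
the bracket is at least $\beta G(z)(2z-2K_1-1)$. That expression is at
least $\beta$ for $z\ge z_0$, and at least $-\beta e^{-\beta(E+1)}$
everywhere. With $K_2=z_0+K+F$, the two choices give
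\begin{gather}
\Ex(\Delta u_0)^2\le C,\label{curv}\\
\Px(\Delta u_0<-K_2)\le J\equiv I+e^{-\beta(E+1)} .\label{curvtail}
\end{gather}

We can now show that flat pieces of the interface are trapped. Set
$\delta=Ah/\ell^2$ and $f=F-\delta$, with a constant $A$ fixed below.
Fix a countable family of planes and a number $\gamma\le1$. Call a cell
\emph{exceptional} if some plane $p$ of the family satisfies
$h/4\le u-p\le h/2$ on the cell while
$\Lambda_{\ell,h}(f,\beta)[p]>\gamma$. We claim that
\begin{equation}\label{flat}
\Px(\text{exceptional})\le9nJ/\gamma .
\end{equation}

Draw independent exponential variables $\xi_j$ of rate $\beta\delta$ at
the interior sites. Put $y_j=u_j-\xi_j$ there and $y_j=u_j$ at all other
sites. Given $y$, the sample and the time $s$, the interior heights have
a density on $u_j\ge y_j$ proportional to
\begin{equation}\label{resample}
\rho_s\,e^{-\beta\delta\sum_ju_j}=\chi^2e^{-\beta H_f},\qquad
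\chi^2\equiv\rho_s\,e^{\beta H_F}.
\end{equation}
The law of the moving interface thus supplies both a floor and a test
function for (\ref{rate}), at the slightly reduced force $f$.

Let $\mathcal B$ be the event that some plane of the family has
$0\le y-p\le h/2$ on the cell and $\Lambda[p]>\gamma$. Select the first
such plane. Both $\mathcal B$ and $p$ are determined by $y$ and the
sample. Since $\delta h\ge A\beta^{-1/3}$, all the $\xi_j$ are below
$h/4$ with probability at least $1/2$. Hence
$\Px(\text{exceptional})\le2\Px(\mathcal B)$.

Let $\mathcal S\subset\mathcal B$ be the event that, in addition,
$\max(u-p)\ge3h/4$ on the cell. Multiply $\chi$ by a cutoff that falls
linearly from one to zero as $\max(u-p)$ goes from $3h/4$ to $h$. Its
gradient is at most one. Subtracting a plane changes the elastic energy
only by boundary terms, so the product can be used in (\ref{rate}).
Averaging the resulting inequality over $\mathcal B$ gives
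$\gamma\Px(\mathcal B\setminus\mathcal S)\le nI/2+2\Px(\mathcal S)$.
Therefore
\begin{equation}\label{almost}
\gamma\,\Px(\mathcal B)\le nI/2+3\Px(\mathcal S).
\end{equation}

To bound $\Px(\mathcal S)$, suppose that $\mathcal S$ occurs and that
$\Delta u\ge-K_2$ in the interior. Let $\Gamma=(u-p-h/2)_+$ in the
interior and $\Gamma=0$ on the rest of $\mathbb{Z}^D$. Then
$\Gamma\le\xi$ in the interior, $\Delta\Gamma\ge-K_2$ everywhere, and
$\Gamma\ge h/4$ at some site. Run a simple random walk from that site
for $\lfloor h/(8K_2)\rfloor$ steps. The mean of $\Gamma$ at its
endpoint is at least $h/8$, and each endpoint has probability at most
$Ch^{-D/2}$. It follows that $\sum_j\xi_j\ge c_1h^{1+D/2}$, with $c_1$
independent of $A$.

For $D=1,2$ we have $\delta h^{1+D/2}\ge A$. By Chernoff's bound, such a
large sum has probability at most $2^ne^{-\beta Ac_1/2}$. Choosing
$A=2(E+2)/c_1$ makes this at most $J$. With (\ref{curvtail}) we obtain
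$\Px(\mathcal S)\le(n+1)J$, and (\ref{almost}) gives (\ref{flat}).

These estimates combine into a criterion of the Harris type. Let
$\ell_0\le\ell\le r_T$ and keep $f=F-Ah/\ell^2$. Define
\[
\lambda=\frac{F}{F-(A+6D)h/\ell^2},\qquad\epsilon=\lambda^2-1 ,
\]
so that $\lambda f=F+6D\lambda h/\ell^2$. Because $F>0$, both
$\lambda-1$ and $\epsilon$ are of order $h/\ell^2$. The choice
$h=\ell^{\zeta_*}$ is precisely the one for which
\[
h/\ell^2=(\ell^Dh)^{-1/2}.
\]
Thus (\ref{contig}) applies to a cell, with an $\alpha>0$ independent of
$\ell$ and $T$. Let $\gamma_1$ be the smallest number with
$\Pd[\Lambda_{\ell,h}(f,\beta)>\gamma_1]\le\alpha$, and let
$\gamma_*=\min(\gamma_1,e^{-b\beta})$. By (\ref{lower}),
$\gamma_*\ge e^{-\beta E}$. We claim that the interface is much slower
than this rate,
\begin{equation}\label{slow}
X(t)\le Ch(1+\beta^{-8}\gamma_*t).
\end{equation}

If $\gamma_1>e^{-b\beta}$, this follows from (\ref{arrh}). Otherwise
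$\gamma_*=\gamma_1$. The substitution $v\to\lambda v$,
$U\to U^\lambda$, $f\to\lambda f$ multiplies the energy by $\lambda^2$,
which gives the exact identity
\begin{equation}\label{dilate}
\Lambda^{U^\lambda}_{\ell,\lambda h}(\lambda f,\beta)
=\lambda^{-2}\Lambda^{U}_{\ell,h}(f,\lambda^2\beta).
\end{equation}
Take the constant $c$ in (\ref{window}) small. Then
$\beta^{18n}\le e^{b\beta/2}$. Since $h/\ell^2\ge\ell^{-D}$, we also
have $b\beta\epsilon/2\ge9\ln\beta$. By (\ref{cool}), the right side of
(\ref{dilate}) is at most $\beta^{-8}\gamma_*$ with probability at least
$1-\alpha$. By (\ref{contig}), the left side obeys the same bound in the
\emph{undilated} potential with probability at least $1-\alpha_0$.
Applying (\ref{speed}) with height $\lambda h$ proves (\ref{slow}).

For $t\ge e^{\beta(E+1)}$, Eqs.~(\ref{diss}) and (\ref{slow}) give
$J\le\beta^{-4}\gamma_*$. Call a cell with a plane $p$ a \emph{trap} if
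$\Lambda[p]\le\gamma_*/2$, and use (\ref{flat}) with
$\gamma=\gamma_*/2$. We have then established two facts. A given cell
and plane form a trap with probability at most $1-\alpha$. Yet, outside
an event of probability $\beta^{-2}$, every plane of the family with
$h/4\le u-p\le h/2$ on a given cell is a trap.

It remains to show that a flat interface has too little freedom to find
that many traps. Let $r$ be a power of two with $2\ell\le r\le r_T$.
Divide the lattice into $m=(L/r)^D$ blocks of side $r$, numbered so that
consecutive blocks are adjacent. Each contains $N_c=(r/2\ell)^D$ cells
with disjoint interiors. As our family we take the planes
$(h/100)(k_0+k\cdot j/r)$ with integer coefficients. In block $i$, of
width $w$, choose a member $p^i$ with
\[
|u-p^i-3h/8|\le w+h/16 .
\]
Let $Y$ count the blocks in which all cells form traps with $p^i$. The
second fact gives
\begin{equation}\label{Ylow}
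\Ex\,Y\ge m\,[\Px(w_r\le h/16)-N_c\beta^{-2}].
\end{equation}

For a deterministic sequence of planes, the first fact and independence
give $\overline{e^{\alpha N_cY}}\le2^m$. Let $W$ be any probability
distribution on such sequences. The term $We^{\alpha N_cY}$ of the
sequence selected by the interface is at most the sum over all
sequences, so its mean is at most $2^m$. By Jensen's inequality,
\begin{equation}\label{Yup}
\alpha N_c\,\Ex\,Y\le m\ln2+\Ex\ln(1/W).
\end{equation}
Encode a sequence by the integer coefficients of $p^1$ and of each
$p^{i+1}-p^i$, the latter with the origin at a corner of block $i$. Let
$W$ give these integers $k$ independent weights proportional to
$(1+|k|)^{-2}$. Two consecutive blocks lie in a cube of side $2r$.
Comparison with the best plane of that cube bounds the coefficients of
$p^{i+1}-p^i$ by $C(1+w_{2r}/h)$. The first plane contributes at most
$C\ln t$ to $\Ex\ln(1/W)$, and $\ln t\le m$ by (\ref{times}) and
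(\ref{window}). Since $N_c\le\beta$, Eqs.~(\ref{Ylow}) and (\ref{Yup})
yield
\begin{equation}\label{master}
\Px(w_r\le h/16)\le\frac{C}{N_c}\,
\ln\Big(2+\frac{\Ex\,w_{2r}}{h}\Big).
\end{equation}

Fix the ratio $r/\ell$ so large that $C\ln3/N_c\le1/2$. Then either
$\Ex\,w_{2r}\ge h$, or (\ref{master}) gives $\Ex\,w_r\ge h/32$. Since
$w_r$ increases with $r$, this proves (\ref{mean}).

For (\ref{tail}), Parseval's identity and (\ref{curv}) bound the mean
square of every second difference of $u$. Summing these differences
gives $\Ex\,w_{2r}\le Cr^3$, so the logarithm in (\ref{master}) is at
most $C\ln r$. By monotonicity we may take $r$ to be a power of two.
Choose the smallest power of two $\ell\ge\ell_0$ with $h\ge16x$. If
$2\ell\le r$, then $1/N_c\le Cxr^{-\zeta_*}$ and (\ref{tail}) follows.
Otherwise (\ref{tail}) is trivial.

For the string, (\ref{mean}) says that every octave of length scales
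adds a finite amount to the square of the slope. We sum these
contributions in the manner of Ref.~\cite{jones}. Fix
$r_0\le T^{-1/4}$, and let $r_k=2^kr_0$ and
$d_k=B(r_k)/r_k^2-B(r_{k+1})/r_{k+1}^2$. The parallelogram identity
gives
\[
\Ex(u_{2r_k}-2u_{r_k}+u_0)^2=4r_k^2d_k ,
\]
so $d_k\ge0$. On $[0,r_i]$, compare the piecewise linear interpolations
of $u$ with meshes $r_i,\dots,r_0$. Bound each maximum of second
differences by the root of the sum of their squares, and use
(\ref{curv}) below the mesh $r_0$. The result is
\[
\frac{\Ex\,w_{r_i}}{r_i}\le C\Big(\frac{r_0^3}{r_i}\Big)^{1/2}
+\sum_{k<i}2^{-(i-k)/2}\sqrt{d_k}.
\]
For $CT^{-3/4}\le r_i\le r_T$, Eq.~(\ref{mean}) and the Cauchy--Schwarz
inequality then give $\sum_{k<i}2^{-(i-k)/2}d_k\ge c$. There are at
least $c\ln\beta$ such indices $i$. Summing over them, we obtain
$B(r_0)/r_0^2\ge\sum_kd_k\ge c\ln\beta$, which is (\ref{slope}).

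Nothing of the kind happens in equilibrium. At $F=0$, with one site held
fixed, the Gibbs measure has density at most $e^{2\beta KL}$ with
respect to the Gaussian measure without disorder. Under that Gaussian
measure, $\exp[\frac\beta4\sum_j(u_{j+1}-u_j)^2]$ has mean at most
$2^{L/2}$. Jensen's inequality bounds the equilibrium mean square slope
per site by $8K+2T$. By (\ref{slope}), any fixed force $0<F<F_c$,
however small, makes the same quantity diverge as $T\to0$.

The result also constrains the structure factor measured in
Ref.~\cite{krg}, $S(q)=\Ex|L^{-1}\sum_ju_je^{-iqj}|^2$. Suppose that
$LS(q)\le S_0|q|^{-1-2\zeta}$ for all $0<|q|\le\pi$, with $0<\zeta<1$.
Then $B(r)=2\sum_q(1-\cos qr)S(q)$ is at most of order $S_0r^{2\zeta}$.
Equation (\ref{slope}) forces $S_0$ to grow at least as
$T^{-(1-\zeta)/2}$. In our model, neither $2/3$ nor an intermediate
exponent such as $0.89$ can describe the low temperature limit with a
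finite amplitude.

We finally check that $F_c>0$. In $D=1$, equality in (\ref{block})
determines $y_{j+1}$ from $y_j$ and $y_{j-1}$. It changes the slope by
$U_j'(y_j)-F$, which has conditional mean $-F$. The inequality also
allows us to lower the slope at will. Run two trajectories for $k$
steps, lowering the slope of the second by $R$ at the first step. The
difference $Z$ of their slopes has a law independent of $F$ and of the
starting data. As long as $Z$ has stayed nonnegative, the trajectories
are at least $R$ apart and feel independent forces. Hence
$\overline{(-Z)_+}>0$ for some $k$.

Keep the trajectory with the larger final slope, and repeat. The slope
then performs a random walk with drift $\overline{(-Z)_+}-kF$, which is
positive for small $F$. Starting from $y_{\pm1}=y_0-K-F$ and proceeding
in both directions, we get a solution of (\ref{block}) that is bounded
below. The law of $y-y_0$ does not depend on $y_0$, so letting
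$y_0\to\infty$ gives $F_c>0$.

In $D=2$, call $(j,k)$ open if $U_j'>c$ somewhere in
$[2kh_0,(2k+1)h_0]$. For small $c$ and large $h_0$ these events are
independent and have probability close to one. By Ref.~\cite{lip} there
is then almost surely a positive function $k_j$, changing by at most one
between neighbors, with all $(j,k_j)$ open. It provides a configuration
$y\ge0$ with $|\Delta y|\le12h_0$ and $U_j'(y_j)>c$. This configuration
blocks a positive force once the potential is multiplied by a large
enough constant.

In conclusion, the departure from equilibrium observed in
Ref.~\cite{krg} follows from the Langevin equation, for the whole class
of potentials (\ref{pot}). It occurs at every force below threshold, for
walls as well as strings, and it survives the limits of large size and
long time. The roughness exponent is at least $1$ for a string and at
least $2/3$ for a wall, up to a length that matches the scaling bound of
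Ref.~\cite{tahaei} within a logarithm. For the string the slopes grow
without bound on cooling, so the small-slope assumption behind harmonic
elasticity must eventually fail even far below $F_c$.

Our results are lower bounds. They do not identify the exponent with
$\zeta_{dep}$, or the upper length with $T^{-\nu_{dep}}$. The constants
depend on $F$, so there is no conflict with equilibrium scaling at short
distances or with Eq.~(\ref{creep}). The proof uses a bounded potential
with a continuous distribution of defect sizes, and does not cover the
regularly spaced Gaussian spline simulated in Ref.~\cite{krg}. Whether
these restrictions can be removed, and whether the slope diverges as a
power of $1/T$, remain open.

\end{document}
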